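# A short proof of the Benhamou–Gitik theorem on intermediate models of Magidor extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou and Gitik proved that every set of ordinals $A$ in a Magidor extension generates the same model as some subset $D$ of the generic sequence. We give a direct proof. The set $D$ is defined from $A$ by one formula, whatever the size of $A$. The proof needs only the classical properties of the forcing and one application of Rowbottom's theorem.

## 1. Introduction

Let $\vec U=\langle U(\nu,j):\nu\le\kappa,\ j<o(\nu)\rangle$ be a coherent sequence of normal measures in $V$, and let $\delta=\min\{\nu:o(\nu)>0\}$. We call $o(\nu)$ the *order* of $\nu$. For $\kappa_1<\dots<\kappa_n=\kappa$, the forcing $\mathbb M_{\langle\kappa_1,\dots,\kappa_n\rangle}[\vec U]$ is Magidor forcing [7] restricted to the extensions of a condition with stem $\{\kappa_1,\dots,\kappa_n\}$.

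**Theorem** (Benhamou–Gitik [1, Theorem 3.3]). *Suppose that $o(\kappa_i)<\delta$ for all $i$. Let $G$ be generic for $\mathbb M_{\langle\kappa_1,\dots,\kappa_n\rangle}[\vec U]$, with Magidor sequence $C_G$. For every set of ordinals $A\in V[G]$ there is $D\subseteq C_G$ such that $V[A]=V[D]$.*

By [6, Lemma 15.43], it follows that every transitive model of ZFC between $V$ and $V[G]$ has the form $V[D]$.

**Previous proofs.** The case of Prikry forcing is due to Gitik, Kanovei and Koepke [5]. The proof of the theorem occupies Sections 2–4 of [1]. It uses induction on the order type of $C_G$, with [5] as the base case, and a further induction on $\sup A$. It has three stages.

1. Small sets are handled by a canonization theorem for products of normal measures.
2. Subsets of $\kappa$ are split into two cases, according to whether the models $V[A\cap\alpha]$ stabilize. The stabilizing case needs an ineffability argument to show that $\kappa$ changes cofinality in $V[A]$.
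3. Larger sets need auxiliary forcings $\mathbb M_I[\vec U]$, projections onto them, and the $\kappa^+$-chain condition of the quotients in $V[G]$.

Benhamou and Gitik later extended the theorem to $o(\nu)<\nu$ in [2] and to $o(\nu)<\nu^+$ in [3]. Those proofs are also inductive, and [3] again treats small sets, subsets of $\kappa$ and general sets in turn. We do not reprove these extensions.

**What is new.** We prove the theorem in full without either induction and without cases on $A$. We use no canonization theorem, no analysis of cofinalities in $V[A]$, no auxiliary or quotient forcing, and no chain condition. The Prikry case is obtained as an instance, not assumed.

Here is the idea. Each stem $s$ gives a ground model guess $A_s$ for $A$. Move one point $\nu$ of $s$ slightly down and slightly up, obtaining $s^-$ and $s^+$. Consider the first ordinal at which $A_{s^-}$ and $A_s$ differ, and the first at which $A_s$ and $A_{s^+}$ differ. We ask whether $A$ contains exactly one of these two ordinals. By homogeneity, this can happen for arbitrarily small moves only if $\nu$ is a generic point. We let $D$ be the set of points detected in this way. The other generic points turn out not to affect the relevant guesses, so $D$ determines $A$.

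Guesses attached to stems, their first differences, and the idea of keeping only the coordinates on which a function depends all occur in [1]. The new ingredient is the test that reads those coordinates directly from $A$.

## 2. The forcing

We identify a set of ordinals with its characteristic function. For a finite set of ordinals $s$ and $\gamma\le\max s$, let $\lceil\gamma\rceil_s$ be the least element of $s$ that is $\ge\gamma$.

Say that $X$ is *large at* $\nu$ if $X\cap\nu\in U(\nu,j)$ for all $j<o(\nu)$. Put
$$X^\circ=\{\gamma\in X: X\text{ is large at }\gamma\}.$$
All points that occur in our conditions have order less than $\delta$. For such $\nu$, coherence and Łoś's theorem give two facts. First, $U(\nu,j)$ concentrates on points of order $j$. Second, if $X$ is large at $\nu$, then so is $X^\circ$. In particular, $X^\circ$ is large at each of its points.

We write a condition as a pair $(s,X)$, where the *stem* $s$ is finite, $\kappa\in s\subseteq X\subseteq\kappa+1$, and

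- $X$ is large at each of its points;
- $o(\gamma)<o(\lceil\gamma\rceil_s)$ for every $\gamma\in X\setminus s$.

The condition $(t,Y)$ *extends* $(s,X)$ if $s\subseteq t$ and $Y\subseteq X$. We consider only extensions of the given condition with stem $\{\kappa_1,\dots,\kappa_n\}$.

This is the usual dense subset of the forcing of [1], with $X$ the union of the stem and its measure one sets. Any condition in the sense of [1] shrinks to this form without changing its stem: delete the points that violate the second clause, then apply ${}^\circ$.

Let $C=C_G\cup\{\kappa\}$ be the union of the stems in $G$. Thus $s\subseteq C\subseteq X$ whenever $(s,X)\in G$. We use the following classical facts ([7]; see also [4, §5]).

**(F1)** Conditions with the same stem are compatible. If $(s,X)$ is a condition and $u$ is finite with $s\subseteq u\subseteq X$, then $(s,X)$ has an extension with stem $u$.

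**(F2)** (Prikry property.) For every sentence of the forcing language, every condition has an extension with the same stem that decides it.

**(F3)** The set $C$ is closed and has order type less than $\delta$. The forcing adds no bounded subset of $\delta$.

The first part of (F1) is witnessed by intersection. For the second, delete from $X\setminus u$ all $\gamma$ with $o(\gamma)\ge o(\lceil\gamma\rceil_u)$. If $\nu$ survives, so do all sufficiently large points of $X\cap\nu$ of order less than $o(\nu)$. The resulting set is therefore large at $\nu$.

## 3. Homogeneity

Fix a condition $(K,X)$. The *colour* of $\gamma\in X$ is the pair $(\lceil\gamma\rceil_K,o(\gamma))$. Each point of $K$ is the only point of its colour. Every other colour has the form $(\eta,j)$ with $\eta\in K$ and $j<o(\eta)$, and its points form a set in $U(\eta,j)$. There are fewer than $\delta$ colours.

Two tuples $(s_1,\dots,s_k)$ and $(t_1,\dots,t_k)$ of finite subsets of $X$ are *similar*, written $\sim$, if some increasing, colour-preserving bijection $\bigcup_i s_i\to\bigcup_i t_i$ maps each $s_i$ onto $t_i$.

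**Lemma.** *Let $F$ be a two-valued function on triples of finite subsets of $X$. There are conditions $(K,B)$ and $(K,E)$ with $E\subseteq B\subseteq X$ such that:*

**(H)** *$F$ takes the same value on similar triples of finite subsets of $B$.*

**(S)** *If $\gamma\in E\setminus K$ and $\eta=\lceil\gamma\rceil_K$, then for every $j<o(\eta)$, $\gamma$ is a limit of points of $B$ of colour $(\eta,j)$.*

*Proof.* We recall Rowbottom's argument. Let $U_1,\dots,U_m$ be normal measures on $\eta_1\le\dots\le\eta_m$, and let $f$ be a two-valued function on increasing tuples in $\prod_k\eta_k$. Then there are $H_k\in U_k$ such that $f$ is constant on the increasing tuples in $\prod_kH_k$. Indeed, for each $\vec\alpha$ of length $m-1$, the function $f(\vec\alpha,\cdot)$ has a constant value $g(\vec\alpha)$ on a set in $U_m$. Let $H_m$ be the diagonal intersection of these sets, and apply induction to $g$.

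Within one similarity class, a triple is determined by the increasing list of its points outside $K$. These points have fixed colours $(\eta_k,j_k)$. Apply the preceding paragraph to $F$ on this class, with $U_k=U(\eta_k,j_k)$. There are fewer than $\delta$ classes, so we may intersect each colour class with all the sets obtained for that colour and still have a measure one set. Let $Z$ be the union of $K$ and these intersections. Then $B=Z^\circ$ satisfies (H).

For each $\eta\in K$ of positive order, the ordinals that are limits of points of $B$ of every colour $(\eta,j)$, $j<o(\eta)$, form a club in $\eta$. Delete from $B\setminus K$ each $\gamma$ that is not in the club for $\lceil\gamma\rceil_K$, and apply ${}^\circ$ to obtain $E$. ∎

Property (S) has the following consequence.

**(S′)** *If $\mu$ is the least point of $B$ of a given colour above $\alpha$, and $(\alpha,\mu]$ misses $K$, then $(\alpha,\mu]$ misses $E$.*

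Indeed, a point of $E$ in this interval would be a limit of points of $B$ with the colour of $\mu$, contradicting the minimality of $\mu$.

## 4. Proof of the theorem

### Guesses for $A$

Fix a name $\dot A$ for $A$ that is forced to be a subset of some fixed ordinal. In $V$, define for each finite $s\subseteq\kappa+1$
$$A_s=\{\xi:\text{some condition with stem }s\text{ forces }\xi\in\dot A\}.$$
By (F1), for finite $u$ and $\varepsilon\in\{0,1\}$,
$$\text{if }(s,Y)\Vdash\dot A(\xi)=\varepsilon\text{ and }s\subseteq u\subseteq Y,\text{ then }A_u(\xi)=\varepsilon.\tag{1}$$
Apply this to a condition in $G$ that decides $\dot A(\xi)$. We get, for each $\xi$,
$$A(\xi)=A_u(\xi)\text{ for all finite }u\subseteq C\text{ that are sufficiently large under inclusion.}\tag{2}$$

Let $d(s,t)=\min(A_s\mathbin\triangle A_t)$, with $d(s,t)=0$ if $A_s=A_t$. Put
$$F(s,t,u)=A_u(d(s,t)).$$
These functions belong to $V$, and
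$$A_s=A_t\iff F(s,t,s)=F(s,t,t).\tag{3}$$

By (F1), the conditions $(K,X)$ with $o(\min K)=0$ are dense. So by genericity we may fix $K,B,E\in V$ as in the Lemma for this $F$, with $(K,E)\in G$ and $o(\min K)=0$. Then $K\subseteq C\subseteq E\subseteq B$, and these four sets have the same least element.

### The set $D$

For $\nu\in E\setminus K$, let $\nu'$ be the next point of $B$ with the colour of $\nu$. By (S′), the interval $(\nu,\nu']$ misses $E$.

A *test at* $\nu$ is a pair $(s,\mu)$ such that

- $\mu<\nu$ is a point of $B$ with the colour of $\nu$;
- $s$ is a finite subset of $E$ with $s\cap[\mu,\nu']=\{\nu\}$.

Let $s^-$ and $s^+$ be obtained from $s$ by replacing $\nu$ with $\mu$ and with $\nu'$, respectively. The map that sends $\mu\mapsto\nu$ and $\nu\mapsto\nu'$, and fixes every point outside $[\mu,\nu']$, is increasing and preserves colours. Hence (H) gives
$$F(s^-,s,s)=F(s,s^+,s^+),\tag{4}$$
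$$F(s^-,s,u)=F(s,s^+,u)\quad\text{for all finite }u\subseteq B\setminus[\mu,\nu'].\tag{5}$$

Call the test *positive* if $A(d(s^-,s))\ne A(d(s,s^+))$. Define
$$D=\{\nu\in E\setminus K:\text{ for unboundedly many }\mu<\nu\text{ there is a positive test }(s,\mu)\text{ at }\nu\}.$$
This definition uses only $A$ and parameters from $V$, so $D\in V[A]$. It remains to prove that $D\subseteq C_G$ and $A\in V[D]$.

**Claim 1.** $D\subseteq C_G$.

*Proof.* Let $\nu\in E\setminus C$. Since $C$ is closed and misses $(\nu,\nu']$, it misses $[\mu,\nu']$ for all sufficiently large $\mu<\nu$. Let $(s,\mu)$ be a test at $\nu$ with such a $\mu$. By (2), there is a finite $u\subseteq C$ such that $A_u$ agrees with $A$ at both $d(s^-,s)$ and $d(s,s^+)$. By (5), the test is not positive. So $\nu\notin D$. Thus $D\subseteq C\setminus K\subseteq C_G$. ∎

### Points outside $D$ can be moved

Work in $V[G]$. For $\alpha\ge\min K$, let $\lfloor\alpha\rfloor$ be the largest point of $C$ that is $\le\alpha$. It exists because $C$ is closed.

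For each $\nu\in C\setminus K$, choose $\beta_\nu\in[\min K,\nu)$ so large that

**(a)** every point of $C\cap(\beta_\nu,\nu)$ has order less than $o(\nu)$;

**(b)** if $\nu\notin D$, then no test $(s,\mu)$ at $\nu$ with $\mu>\beta_\nu$ is positive.

We can arrange (a) because $\nu$ belongs to the stem of a condition in $G$, and (b) by the definition of $D$.

Call a finite set $s$ *good* if $K\subseteq s\subseteq C$ and $\lfloor\beta_\nu\rfloor\in s$ for all $\nu\in s\setminus K$. The map $\nu\mapsto\lfloor\beta_\nu\rfloor$ is regressive, so the closure of a finite set under it is finite. Hence every finite subset of $C$ is contained in a good set. Moreover,
$$\text{if }s\text{ is good and }\gamma\in C\setminus s,\text{ then }o(\gamma)<o(\lceil\gamma\rceil_s).\tag{6}$$
To see this, let $\eta=\lceil\gamma\rceil_s$. If $\eta\in K$, then (6) holds because $(K,E)$ is a condition. Otherwise $\lfloor\beta_\eta\rfloor\in s\cap\eta$, so $\lfloor\beta_\eta\rfloor<\gamma$. As $\gamma\in C$, this gives $\beta_\eta<\gamma$, and (a) applies.

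**Claim 2.** *Let $s$ be good. Let $t\subseteq B$ be finite, with $\lfloor\tau\rfloor\in s$ for all $\tau\in t$. Then $A$ and $A_s$ agree at $\xi=d(s,t)$.*

*Proof.* By (F1) and (F2), some extension $(s,Y)$ of $(K,B)$ decides $\dot A(\xi)$. We do not need it to belong to $G$. By (2), choose a finite $u$ with $s\subseteq u\subseteq C$ and $A(\xi)=A_u(\xi)$.

For $\gamma\in u\setminus s$, the interval $J_\gamma=[\gamma,\lceil\gamma\rceil_s)$ misses $s$. It also misses $t$, since $\tau\in J_\gamma$ implies $\lfloor\tau\rfloor\in J_\gamma$. By (6) and the largeness of $Y$ at $\lceil\gamma\rceil_s$, the points of $Y\cap J_\gamma$ of order $o(\gamma)$ are unbounded in $J_\gamma$. They have the colour of $\gamma$, because $K\subseteq s$.

Go through $u\setminus s$ in increasing order, replacing each $\gamma$ by such a point, chosen above all the earlier choices. This produces a set $v$ with $s\subseteq v\subseteq Y$ and $(s,t,u)\sim(s,t,v)$. By (H) and then (1),
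$$A(\xi)=A_u(\xi)=A_v(\xi)=A_s(\xi).\qquad∎$$

**Claim 3.** *Let $s$ be good and $\nu\in s\setminus(K\cup D)$. Let $s^+$ be $s$ with $\nu$ replaced by $\nu'$. Then $A_s=A_{s^+}$.*

*Proof.* Let $\alpha=\max(\beta_\nu,\max(s\cap\nu))$. Then $\lfloor\alpha\rfloor\in s$, because $s$ is good. Let $\mu$ be the least point of $B$ above $\alpha$ with the colour of $\nu$. By (S), $\mu<\nu$, so $(s,\mu)$ is a test at $\nu$. By (b), it is not positive.

By (S′), we have $\lfloor\mu\rfloor=\lfloor\alpha\rfloor\in s$ and $\lfloor\nu'\rfloor=\nu\in s$. So Claim 2 applies to both $t=s^-$ and $t=s^+$. Put $\xi=d(s^-,s)=d(s,s^-)$ and $\zeta=d(s,s^+)$. Then
$$A_{s^+}(\zeta)=A_s(\xi)=A(\xi)=A(\zeta)=A_s(\zeta).$$
The first equality is (4). The second and fourth are Claim 2. The third holds because the test is not positive. By (3), $A_s=A_{s^+}$. ∎

### Recovering $A$ from $D$

**Claim 4.** $A\in V[D]$.

*Proof.* Let $c:\lambda\to C$ be the increasing enumeration. By (F3), $\lambda<\delta$. Consider
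$$I=\{i<\lambda:c(i)\in D\},\qquad \mathcal A=\{a\in[\lambda]^{<\omega}:c[a]\text{ is good}\},\qquad \langle\text{colour of }c(i):i<\lambda\rangle.$$
Each of these is a subset of a ground model set of size less than $\delta$, so each belongs to $V$ by (F3). By Claim 1, $c\restriction I$ is the increasing bijection from $I$ onto $D$, so it belongs to $V[D]$.

Define $e:\lambda\to B$ by recursion. For $i\in I$, let $e(i)=c(i)$. For $i\notin I$, let $e(i)$ be the least point of $B$ that has the colour of $c(i)$ and lies above all earlier values of $e$. Inductively, all earlier values lie below $c(i)$, so $e(i)$ exists and $e(i)\le c(i)$. The function $e$ is increasing, and it belongs to $V[D]$ by the previous paragraph.

We show that
$$A_{e[a]}=A_{c[a]}\quad\text{for every }a\in\mathcal A.\tag{7}$$
Write $a=\{i_1<\dots<i_m\}$ and $s=c[a]$. Pass from $s$ to $e[a]$ one point at a time, through the sets
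$$s_k=\{e(i_1)<\dots<e(i_k)<c(i_{k+1})<\dots<c(i_m)\}\qquad(0\le k\le m).$$
Suppose that $s_k\ne s_{k-1}$, and let $\nu=c(i_k)$. Then $e(i_k)<\nu$. So $\nu\notin D$, and also $\nu\notin K$, since a point of $K$ is the only point of its colour. Claim 3 gives $A_s=A_{s^+}$, where $s^+$ is $s$ with $\nu$ replaced by $\nu'$.

Now $(s_k,s_{k-1})\sim(s,s^+)$. Indeed, all four sets have the same sequence of colours, and in each pair the second set is obtained from the first by raising its $k$-th point while keeping it below the next one. By (H) and (3), $A_{s_k}=A_{s_{k-1}}$. This proves (7).

Finally, $\mathcal A$ is cofinal in $[\lambda]^{<\omega}$. So (2) and (7) give
$$\xi\in A\iff\exists a\in\mathcal A\ \ \forall b\in\mathcal A\ \big(a\subseteq b\to\xi\in A_{e[b]}\big).$$
The right side uses only $e$ and parameters from $V$. Hence $A\in V[D]$. ∎

We have shown that $D\subseteq C_G$, $D\in V[A]$ and $A\in V[D]$. Therefore $V[A]=V[D]$, and the theorem is proved. ∎
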